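\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\crg}{\operatorname{cr}}
\newcommand{\Tex}{\operatorname{Tex}}
\newcommand{\fw}{\operatorname{fw}}

\title{Toroidal Grid Minors and Disjoint Nonseparating Cycles\\ in Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chimani, Hlin\v{e}n\'y and Salazar proved two facts about graphs of bounded
degree on a fixed orientable surface. If the face-width is large, the planar
crossing number is within a constant factor of the size of the largest toroidal
grid minor. For any face-width, the crossing number can be approximated within a
constant factor in polynomial time. We give a short proof of both, based on the
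number of disjoint nonseparating cycles. It needs no reduction to the torus and
no edge insertion theorem, and its constants are polynomial in the genus, where
the earlier ones were exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph that covers a surface densely enough has every prescribed graph on that
surface as a minor. This is a theorem of Robertson and Seymour~\cite{RS88}, who
measured density by the \emph{face-width} $\fw(G)$, the least number of points
that $G$ shares with a noncontractible closed curve. Quantitative versions are
known for particular minors. Brunet, Mohar and Richter~\cite{BMR96} obtained
$\lfloor(r-1)/2\rfloor$ disjoint homotopic nonseparating cycles from
face-width~$r$. On the torus, de Graaf and Schrijver~\cite{dGS94} obtained a
toroidal $\lfloor2r/3\rfloor\times\lfloor2r/3\rfloor$ grid from face-width
$r\ge5$. Here the \emph{toroidal $p\times q$ grid} is the Cartesian product of a
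$p$-cycle and a $q$-cycle.

\paragraph{Rectangular grids and crossings.}
Chimani, Hlin\v{e}n\'y and Salazar~\cite{CHS20}, extending~\cite{HS07,HC10},
showed that grids of arbitrary proportions govern the planar crossing number
$\crg(G)$.

\begin{definition}[Toroidal expanse \cite{CHS20}]
Let $\Tex(G)$ be the maximum of $pq$ over the toroidal $p\times q$ grid minors
of $G$ with $p,q\ge3$, or $0$ if there is no such minor.
\end{definition}

\begin{theorem}[Main Theorem of \cite{CHS20}]\label{thm:main}
For all integers $g,\Delta>0$ there are $r_0,c_0,c_1,c_2>0$ with the following
properties. Let $G$ be a graph of maximum degree at most $\Delta$, embedded in
the orientable surface of genus~$g$.
\begin{itemize}
\item[(a)] If $\fw(G)\ge r_0$, then $c_0\crg(G)\le\Tex(G)\le c_1\crg(G)$.
\item[(b)] Whatever the face-width, a drawing of $G$ in the plane with at most
$c_2\crg(G)$ crossings can be computed in polynomial time.
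\end{itemize}
\end{theorem}

We give a much shorter proof. It also makes the constants polynomial in $g$, a
possibility raised in the concluding section of~\cite{CHS20}. The orders of
growth compare as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $r_0$ & $1/c_0$ & $c_1$ & $c_2$\\ \hline
stated in \cite{CHS20} & $2^g\Delta$ & $8^g\Delta^2$ & $12$ & $16^g\Delta^4$\\
this paper & $g^2\Delta$ & $g^5\Delta^2$ & $12$ & $g^6\Delta^3$
\end{tabular}
\end{center}

\paragraph{Relation to earlier work.}
The only previous proof known to us is that of~\cite{CHS20}. From it we keep the
easy inequality $\Tex(G)\le12\crg(G)$ and the method of planarizing $G$ by
cutting along shortest nonseparating dual cycles, which has a precursor in the
work of Pach and T\'oth~\cite{PT05}. We replace its three main parts.

First, \cite{CHS20} finds a grid by cutting the surface down to a torus while
keeping a parameter called stretch large. This requires following a two-sided
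(``bipolar'') subgraph through the cuts, and then applying the de
Graaf--Schrijver theorem and a rerouting argument on the torus. We never cut the
surface to find the grid. We take a cylindrical grid in an annulus, link its two
ends by Menger's theorem, and use Euler's formula to select many parallel links.

Second, \cite{CHS20} follows the route of each deleted edge through all later
cuts. We look only at the final plane graph. A long route there yields many
disjoint cycles that were nonseparating when the edge was deleted, and such
cycles are exactly what our grid construction needs.

Third, for small face-width, \cite{CHS20} relies on the multiple edge insertion
algorithm of~\cite{CH17} (see also~\cite{CMS11}) and on a re-embedding lemma
of~\cite{HS06}. We use one local improvement step, which we prove directly.

Several of our tools are well known. The duality between dual distance and
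disjoint cycles was applied to edge insertion by Cabello and Mohar~\cite{CM11}.
Straightening paths across concentric cycles, and attaching a bundle of paths to
a cylindrical grid as a handle, are standard in graph minor theory; compare
\cite{RST94,KTW20,TW26}. Re-embedding at cuts of at most two vertices underlies
the insertion results of \cite{HS06,CMS11,CH17}. We prove the versions we need.

Section~\ref{sec:prelim} contains terminology and two lemmas.
Section~\ref{sec:breakdown} states a lower and an upper estimate and deduces
part~(a). The estimates are proved in Sections~\ref{sec:grid}
and~\ref{sec:draw}, and part~(b) in Section~\ref{sec:sparse}.
Section~\ref{sec:concl} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges, and ``disjoint'' means
vertex-disjoint. The letters $G,H,P$ always denote graphs of maximum degree at
most~$\Delta$.

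\subsection{Embeddings and curves}\label{sub:emb}

All surfaces are orientable. As in~\cite{CHS20}, an \emph{embedded graph} is
cellularly embedded in a closed surface, and hence connected. Plane graphs are
viewed on the sphere. We regard a path or cycle of the dual graph as a curve,
whose length is the number of edges it crosses. We use two textbook facts
(see~\cite{MT01}).
\begin{itemize}
\item[(T1)] For a simple closed curve the following are equivalent: it is
nonseparating; it is nonzero in homology modulo~$2$; some closed curve crosses
it exactly once.
\item[(T2)] On a surface of genus $g\ge1$, pairwise disjoint noncontractible
simple closed curves fall into at most $\max\{1,3g-3\}$ homotopy classes. If a
class has at least two of the curves, they all lie in an annulus bounded by two
of them.
\end{itemize}

A connected subgraph $P$ of an embedded graph $H$ receives the \emph{induced
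embedding}: take a thin neighbourhood $N(P)$ of $P$ and cap its boundary circles
with discs. The genus of $P$ is then at most that of~$H$.

We need one special case. Let $\alpha$ be a nonseparating dual cycle of $H$ and
$F$ the set of edges it crosses. The faces and open edges met by $\alpha$ form
an open annulus. Cutting along $\alpha$ and capping the two holes turns this
annulus into two open discs. Hence $H-F$ is connected, its genus is one less
than that of $H$, and it has two new faces, one on each side of~$\alpha$.

\subsection{The easy inequality}

For $3\le p\le q$, the crossing number of the toroidal $p\times q$ grid equals
$(p-2)q$ if $p\le5$ \cite{RB78,BR80,KRS96}, and is at least $(p-2)q/2$ if
$p\ge6$ \cite{JS01}. In both cases it is at least $pq/3$. Moreover, a minor of
$G$ with maximum degree at most $4$ has crossing number at most
$4\crg(G)$~\cite{GS01}. Therefore, as observed in~\cite{CHS20},
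\begin{equation}\label{eq:easy}
\Tex(G)\le12\crg(G).
\end{equation}

\subsection{Dual distance and disjoint cycles}

\begin{definition}
For an embedded graph $H$ of positive genus, let $k(H)$ be the length of a
shortest nonseparating dual cycle, and let $\nu(H)$ be the maximum number of
pairwise disjoint nonseparating cycles of $H$.
\end{definition}

Clearly $k(H)\ge\fw(H)$. Also $\nu(P)\le\nu(H)$ for a connected subgraph $P$ of
positive genus. This follows from (T1), since a closed curve crossing a cycle of
$P$ once can be pushed off the caps into $N(P)$.

\begin{lemma}\label{lem:layers}
Let $\rho$ be a shortest dual path between two faces of an embedded graph $P$,
and let $d$ be its length. Then $P$ has $\lceil d/\Delta\rceil$ pairwise
disjoint cycles $C_0,C_1,\dots$ such that
\begin{itemize}
\item[(i)] $\rho$ crosses each of them exactly once, in this order, and
\item[(ii)] every dual path crossing both $C_i$ and $C_j$ has length greater
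than $|i-j|\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{level} of a face is its dual distance from the first face of $\rho$.
For $0\le t<d$, let $B_t$ consist of the edges between faces of levels $t$ and
$t+1$. This is the boundary of the union of the faces of level at most $t$, so
all its degrees are even. The path $\rho$ crosses exactly one edge of $B_t$. Let
$C_i$ be a cycle of $B_{i\Delta}$ through that edge. The levels of the faces
around a vertex differ by less than $\Delta$, so these cycles are disjoint. A
dual path crossing $C_i$ and $C_j$, where $i\le j$, visits the levels $i\Delta$
and $j\Delta+1$, which gives~(ii).
\end{proof}

\begin{lemma}\label{lem:dist}
Let $H$ be an embedded graph of positive genus.
\begin{itemize}
\item[(i)] Let $P$ be a connected spanning subgraph and $e\in E(H)\setminus
E(P)$. Let $a,b$ be the faces of $P$ containing the two points at which $e$
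leaves $N(P)$. Then the dual distance of $a$ and $b$ in $P$ is at most
$\Delta\,\nu(H)$.
\item[(ii)] $k(H)\le2\Delta\,\nu(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:layers} to a shortest dual $a$--$b$ path $\rho$ of $P$,
of length $d$. Draw $\rho$ inside $N(P)$ between the two given points, and close
it up along $e$. The result is a closed curve on the surface of $H$ that crosses
each $C_i$ exactly once. By (T1), $\nu(H)\ge d/\Delta$.

(ii) Let $\alpha$ be a nonseparating dual cycle of length $k=k(H)$, crossing the
edge set $F$. Apply (i) to $P=H-F$ and any $e\in F$. The two new faces of $P$
are at dual distance $d\le\Delta\,\nu(H)$. We finish with an observation
from~\cite{CHS20}. In $H$, a shortest dual path between these faces leaves
$\alpha$ on one side and returns on the other. Together with an arc of $\alpha$
of length at most $k/2$, it forms a dual cycle that a parallel copy of $\alpha$
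crosses once. Thus $k\le d+k/2$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:breakdown}

We compare both $\Tex$ and $\crg$ with products of the form $k(H)\,\nu(H)$. Put
\[
r_0=432\,g^2\Delta .
\]

\subsection{The lower estimate}

\begin{theorem}\label{thm:grid}
Let $H$ be an embedded graph of genus between $1$ and $g$ with $k(H)\ge r_0$.
Then
\[
k(H)\,\nu(H)\le1728\,g^3\Delta\,\Tex(H).
\]
\end{theorem}

\subsection{The upper estimate}\label{sub:upper}

Let $G$ be embedded with genus $g$. Following~\cite{CHS20}, define a
\emph{planarizing sequence} by $G_0=G$ and $G_{i+1}=G_i-F_i$ for $0\le i<g$,
where $F_i$ is the set of edges crossed by a shortest nonseparating dual cycle
of~$G_i$. By Section~\ref{sub:emb}, $G_i$ is a connected spanning subgraph of
genus $g-i$, so $G_g$ is plane. A shortest nonseparating cycle of an embedded
graph can be found in polynomial time (\cite{Th90}; see
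\cite[Section~4.3]{MT01}), and hence so can the sequence. Write
\[
k_i=k(G_i)=|F_i|,\qquad \nu_i=\nu(G_i)\qquad(0\le i<g).
\]

\begin{theorem}\label{thm:draw}
For every planarizing sequence, $\crg(G)\le2g^2\Delta\,\max_i k_i\nu_i$.
\end{theorem}

\subsection{Combining the estimates}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(a)]
Choose $i$ maximizing $k_i\nu_i$. Since $0<\nu_i\le\nu_0$, we have
$k_i\ge k_0\ge\fw(G)\ge r_0$. So Theorem~\ref{thm:grid} applies to $G_i$, and
\[
\crg(G)\le2g^2\Delta\,k_i\nu_i\le3456\,g^5\Delta^2\Tex(G_i)
\le3456\,g^5\Delta^2\Tex(G).
\]
The other inequality is \eqref{eq:easy}.
\end{proof}

\section{Finding a toroidal grid}\label{sec:grid}

We prove Theorem~\ref{thm:grid} with the help of two lemmas. The first supplies
the hypothesis of Menger's theorem.

\begin{lemma}\label{lem:cut}
Let $R$ be a compact subsurface whose boundary consists of two disjoint
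nonseparating cycles $C,C'$ of an embedded graph $H$. For every set $S$ of fewer
than $k(H)/\Delta$ vertices, $H-S$ has a $C$--$C'$ path inside~$R$.
\end{lemma}

\begin{proof}
Suppose not, and let $H_R$ be the subgraph drawn in $R$. Let $U$ be the set of
vertices reachable from $V(C)$ in $H_R$ without using an edge incident with $S$.
Then $U$ contains $V(C)$ and misses $C'$. The set $Y$ of edges of $H_R$ with
exactly one end in $U$ satisfies $|Y|\le\Delta|S|<k(H)$.

A thin neighbourhood of $H_R[U]$ in $R$ is bounded by $C$ and by closed curves
that together cross each edge of $Y$ once and meet $H$ nowhere else. Hence the
dual edges of $Y$ form a subgraph with even degrees that is homologous to $C$
modulo~$2$. By (T1) it contains a nonseparating dual cycle, contradicting
$|Y|<k(H)$.
\end{proof}

Call the boundary circles of an annulus its \emph{bottom} and \emph{top}. In a
graph drawn without crossings in the annulus, a \emph{ring} is a noncontractible
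cycle and a \emph{spoke} is a path from the bottom to the top.

\begin{lemma}\label{lem:straight}
If there are $n$ disjoint rings and $q$ disjoint spokes, then they can be chosen
so that every spoke meets every ring in a path, possibly a single vertex.
\end{lemma}

\begin{proof}
Choose them so that their union has as few edges as possible, and number the
rings $C_1,\dots,C_n$ from the bottom. Each spoke makes its first visits to the
rings in this order. An \emph{ear} of $C_i$ is a subpath of a spoke that meets
$C_i$ in exactly its two ends. We must show that there are no ears. Otherwise
let $i$ be least such that $C_i$ has one. Each ear $J$ of $C_i$ lies above or
below $C_i$, and bounds a disc together with a subpath $J'$ of~$C_i$.

Suppose $J$ lies below $C_i$. If $i>1$, its spoke has already visited and left
$C_{i-1}$, which has no ear. So $J$ meets no other ring, and we may replace $J'$
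by $J$ in $C_i$. The spokes form a forest and $J\cup J'$ is a cycle, so some
edge of $J'$ is on no spoke. The union loses this edge, a contradiction.

Thus all ears of $C_i$ lie above it. Take one, $J$, whose disc $D$ is minimal
under inclusion. No other spoke meets $J'$. Indeed, such a spoke avoids $J$, so
on its way to the top it would have to leave $C_i$ at an inner vertex of $J'$,
downwards or into $D$, and later return to $C_i$. This would give an ear below
$C_i$ or an ear with a smaller disc. We may therefore replace $J$ by $J'$ in its
spoke and shorten the resulting walk to a path. The union loses the first edge
of $J$, again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:grid}]
Write $k=k(H)$ and $\nu=\nu(H)$, and put
\[
t=\Bigl\lfloor\frac{k}{144\,g^2\Delta}\Bigr\rfloor\ge3,\qquad
q=8gt\le\frac k\Delta .
\]

\emph{Step 1: a cylindrical grid.}
By (T2) and Lemma~\ref{lem:dist}(ii), some annulus bounded by nonseparating
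cycles of $H$ contains $n$ disjoint rings, where
\[
n\ge\frac{\nu}{3g}\ge\frac{k}{6g\Delta}\ge3q .
\]
By Lemma~\ref{lem:cut} and Menger's theorem, it also contains $q$ disjoint
spokes. Take rings $C_1,\dots,C_n$ and spokes $T_1,\dots,T_q$ as in
Lemma~\ref{lem:straight}, with the spokes numbered in cyclic order. Let $M$ be
the closed subannulus between $C_{q+1}$ and $C_{n-q}$. It contains
$p=n-2q\ge n/3\ge q$ of the rings. Let $x_j$ and $y_j$ be the first and last
vertex of $T_j$ in~$M$.

\smallskip
\emph{Step 2: linking its ends.}
We claim that there are $q$ disjoint paths from $\{x_1,\dots,x_q\}$ to
$\{y_1,\dots,y_q\}$ that meet $M$ only in their ends. By Menger's theorem it
suffices to find one such path avoiding a given set $S$ of fewer than $q$
vertices. The set $S$ misses a spoke $T_j$, a ring $C_a$ with $a\le q$, and a
ring $C_b$ with $b>n-q$. Apply Lemma~\ref{lem:cut} to the closure of the
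complement of the subannulus between $C_a$ and $C_b$. It gives a $C_a$--$C_b$
path avoiding both $S$ and $M$. This path, the rings $C_a$ and $C_b$, and the
two parts of $T_j$ outside $M$ connect $x_j$ to $y_j$. The claim follows. Call
the $q$ paths \emph{links}.

\smallskip
\emph{Step 3: many links are parallel.}
Remove the interior of $M$ from the surface and shrink the two boundary circles
to points $x$ and $y$. The links become $q$ edges joining $x$ to $y$. The
induced embedding of this two-vertex graph has genus $h<g$, so it has $q-2h$
faces. Their lengths are even and sum to $2q$. Hence at least $q-4h$ faces are
digons, and fewer than $4g$ of the $q$ corners at $x$ belong to other faces. So
there are $q/(4g)=2t$ consecutive edges at $x$ with a digon between each edge
and the next.

These edges are also consecutive at $y$, in the opposite rotation. The spokes,
too, appear in opposite orders along the two circles of the oriented boundary of
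$M$. After renumbering the spokes cyclically, we therefore have an $s$ with
$0\le s<q$ such that the link from $x_j$ ends at $y_{j+s}$ for $j=1,\dots,2t$.
Indices of spokes are read modulo~$q$.

\smallskip
\emph{Step 4: undoing the shift.}
Contract each intersection of a ring and a spoke in $M$. This gives a
subdivision of a cylindrical grid with $p$ cyclic rows and $q$ columns, where
column $j$ runs from $x_j$ in row $1$ to $y_j$ in row $p$. For
$j=2,4,\dots,2t$, define a cycle $D_j$ as follows. Start at $x_j$. In each of
the first $s$ rows, move to the next column and then to the next row; this is
possible since $s<p$. Continue along column $j+s$ to $y_{j+s}$, and return to
$x_j$ by the link.

In row $i\le s$ the cycle $D_j$ occupies columns $j+i-1$ and $j+i$, so the $t$
cycles are disjoint. Each meets the rows in order, each row in a path, and they
appear in the same cyclic order on every row. Together with the rows they give a
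toroidal $p\times t$ grid minor. Since $\lfloor z\rfloor\ge3z/4$ for $z\ge3$,
\[
\Tex(H)\ge pt\ge\frac{\nu}{9g}\cdot\frac{k}{192\,g^2\Delta}
=\frac{k\nu}{1728\,g^3\Delta}.\qedhere
\]
\end{proof}

\section{Drawing the deleted edges}\label{sec:draw}

Let $P$ be a connected plane graph and $F$ a set of $m$ new edges with ends in
$V(P)$. A \emph{route} for $e=uv\in F$ is a dual path from a face incident with
$u$ to a face incident with $v$. Let $d(e)$ be the length of a shortest route.

Draw every $e\in F$ along a shortest route. Whenever two new edges cross twice,
exchange their parts between the two crossings and discard any closed loops
that arise. This reduces the number of crossings among the new edges and does
not increase their total number of crossings with $P$. In polynomial time we
obtain a drawing of $P+F$ in which the number of crossings is at most
\begin{equation}\label{eq:insert}
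\sum_{e\in F}d(e)+\frac{m^2}{2}.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:draw}]
Take $P=G_g$ and $F=F_0\cup\dots\cup F_{g-1}$. Lemma~\ref{lem:dist} with $H=G_i$
gives
\begin{equation}\label{eq:bounds}
d(e)\le\Delta\nu_i\quad\text{for }e\in F_i,
\qquad\text{and}\qquad k_i^2\le2\Delta\,k_i\nu_i .
\end{equation}
Since $m\le g\max_i k_i$, the quantity \eqref{eq:insert} is at most
$(g+g^2)\Delta\max_i k_i\nu_i$.
\end{proof}

\section{Handling small face-width}\label{sec:sparse}

When $k_i<r_0$, Theorem~\ref{thm:grid} says nothing about $\nu_i$, and the
inherited embedding of $G_g$ may be a poor one for inserting $F_i$. We improve
it by local search.

\begin{theorem}\label{thm:reembed}
Let $P$ be a connected plane graph and $F$ a set of $m\ge1$ new edges. In
polynomial time one can find a plane embedding of $P$ in which, for every
$e\in F$, the value $d(e)$ is no larger than before and
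\[
d(e)\le63\Delta\bigl(\crg(P+F)+m\bigr).
\]
\end{theorem}

\subsection{The improvement step}

Let $e=uv\in F$, and apply Lemma~\ref{lem:layers} to a shortest route for $e$.
Each cycle $C_i$ separates the first face of the route from the last, so the
cycles are nested. We call the side containing the first face \emph{below}. Let
$A_{i,j}$ be the subgraph drawn in the closed annulus between $C_i$ and $C_j$,
with $A_{i,i}=C_i$. Since $P$ is connected, so are $A_{i,j}$, the part of $P$ on
or below any $C_i$, and the part on or above it.

The pairwise disjoint subgraphs $A_{0,20},A_{21,41},\dots$ are the
\emph{windows} of $e$. There are at least $\lfloor d(e)/(21\Delta)\rfloor$ of
them. A window $A$ is \emph{loose} if it contains no end of an edge of $F$, and
$A+f$ is planar for some new edge $f$ joining its two boundary cycles.

\begin{lemma}\label{lem:step}
Given a loose window of $e$, one can re-embed $P$ in polynomial time so that
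$d(e)$ decreases and $d(e')$ does not increase for any $e'\in F$.
\end{lemma}

\begin{proof}
Shift the indices so that the window is $A=A_{0,20}$, and let $A+f$ be planar.

\smallskip
\emph{Small cuts.} We first show:
\begin{itemize}
\item[$(*)$] For $0\le i\le18$, some set of at most two vertices of $A_{i,i+2}$
meets all $C_i$--$C_{i+2}$ paths.
\end{itemize}
Otherwise $A_{i,i+2}$ has three disjoint spokes, by Menger's theorem, as well as
three disjoint rings. Choose them as in Lemma~\ref{lem:straight}. The middle
ring $C$ is disjoint from $C_i$ and $C_{i+2}$. Contract $C$ to a triangle with
one vertex on each spoke. Contract $A_{0,i}$ and the parts of the spokes below
$C$ to one vertex, and $A_{i+2,20}$ and the parts above $C$ to another. As $f$
joins these two vertices, $A+f$ has a $K_5$ minor, a contradiction.

\smallskip
\emph{The new embedding.}
By $(*)$ there is an inclusion-minimal set $S\subseteq V(A_{4,6})$ separating
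$C_0$ from $C_{20}$, with $1\le|S|\le2$. Let $U$ be the component of $P-S$
containing $C_0$, and let $L$ be $U$ together with $S$ and the $U$--$S$ edges.
Then $L$ lies on or below $C_6$ and contains all of $P$ on or below $C_3$. Let
$\varphi$ be the face of $L$ containing $C_7$. By minimality, each vertex of $S$
has a neighbour in $U$ and a neighbour in the component of $P-S$ containing
$C_7$. So $L$ is connected and $S$ lies on the boundary of $\varphi$. Hence the
complement of $\varphi$ lies in a closed disc $D$ whose boundary meets it
exactly in~$S$. Define $S'\subseteq V(A_{14,16})$ and $U',L',\varphi',D'$
symmetrically from above.

In $A+f$, contract the connected subgraphs $U\cap A$ and $U'\cap A$ to vertices
$w$ and $w'$, discarding loops and repeated edges at them. Take a plane
embedding of the result. Apart from $f=ww'$, the edges at $w$ form a single edge
to $S$ or a path between the two vertices of $S$. Thicken this edge or path to a
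disc with $S$ on its boundary, and replace the contents of the disc by the old
drawing of $L$ in $D$. Do the same at $w'$, and erase $f$. This is a plane
embedding of $P$ in which an arc along $f$ joins $D$ to $D'$ without meeting
the graph.

\smallskip
\emph{The effect on routes.}
Let $\sigma$ be an old shortest route for $e'\in F$. Each end of $e'$ is
strictly below $C_0$ or strictly above $C_{20}$.

Suppose both ends are below; the case of both above is symmetric. By $(*)$, some
minimal edge cut between $C_0$ and $C_2$ has at most $2\Delta$ edges. It
corresponds to a dual cycle $\alpha$ separating $C_0$ from $C_2$. If $\sigma$
crossed $C_3$, its part between its first and last visits to $\alpha$ would
cross both $C_2$ and $C_3$. By Lemma~\ref{lem:layers}(ii) this part would be
longer than $\Delta$, and an arc of $\alpha$ would be a shortcut. So $\sigma$
stays below $C_3$, where the embedding is unchanged.

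Now suppose one end is below and the other above, as is the case for $e$. Follow
$\sigma$ upwards. Keep its part up to its first entry into $\varphi$, and its
part after its last exit from $\varphi'$. These parts move with $D$ and $D'$ and
gain no crossings. The discarded part crosses $C_7$ and $C_{13}$, so it has more
than $6\Delta$ crossings. In the new embedding, join the kept parts by going
within $\varphi$ to the boundary of $D$, around $D$, along $f$, around $D'$, and
inwards within $\varphi'$. This crosses only edge-ends at $S\cup S'$, each at
most once, and so costs at most $4\Delta$. Thus $d(e')$ decreases.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:reembed}]
For each $e\in F$, compute a shortest route and its windows, and check by
planarity tests whether one of them is loose. If so, apply Lemma~\ref{lem:step}
and start again. The sum $\sum_{e\in F}d(e)\le m|E(P)|$ decreases in each round,
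so after polynomial time no window is loose.

Now fix $e=uv\in F$ and a drawing of $P+F$ with $c=\crg(P+F)$ crossings. Suppose
a window $A$ of $e$ contains no end of an edge of $F$ and no edge that is
crossed in this drawing. In $P$ there is a path from $u$ to the lower boundary
cycle of $A$, and one from $v$ to the upper, each meeting $A$ only in its last
vertex. Together with $e$ they form a path between the two boundary cycles,
which does not cross $A$ in the drawing. So $A$ is loose, a contradiction.

Hence $e$ has at most $2m+2c$ windows, and
$d(e)<21\Delta(2m+2c+1)\le63\Delta(c+m)$.
\end{proof}

\subsection{The approximation algorithm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(b)]
If $G$ is planar, output a plane embedding. Otherwise $c=\crg(G)\ge1$. Compute a
planarizing sequence, and put $P=G_g$, $F=F_0\cup\dots\cup F_{g-1}$ and $m=|F|$.
Re-embed $P$ by Theorem~\ref{thm:reembed}, which preserves \eqref{eq:bounds},
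and insert $F$ as in Section~\ref{sec:draw}. It remains to
bound~\eqref{eq:insert}.

Call $i$ \emph{dense} if $k_i\ge r_0$. For dense $i$, Theorem~\ref{thm:grid} and
\eqref{eq:easy} give $k_i\nu_i=O(g^3\Delta)\,c$, and so
$k_i^2=O(g^3\Delta^2)\,c$ by~\eqref{eq:bounds}. For the other indices,
$k_i^2<r_0^2=O(g^4\Delta^2)$. Hence
\[
m^2\le g^2\max_i k_i^2=O(g^6\Delta^2)\,c .
\]
By \eqref{eq:bounds}, the sets $F_i$ with $i$ dense contribute
$O(g^4\Delta^2)\,c$ to $\sum_e d(e)$. At most $\min\{gr_0,m\}$ edges of $F$
remain, and by Theorem~\ref{thm:reembed} they contribute at most
$63\Delta(gr_0c+m^2)$. Altogether the drawing has $O(g^6\Delta^3)\,c$ crossings.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\paragraph{Input without an embedding.}
For fixed $g$, part~(b) also applies to graphs that are only known to be
embeddable. One finds an embedding by Mohar's algorithm~\cite{Mo99} and treats
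each component with its induced embedding.

\paragraph{The constants.}
We have not optimized the exponents of $g$ or the numerical factors, and for
small $g$ the explicit values in~\cite{CHS20} are better. That paper also
contains results beyond Theorem~\ref{thm:main} that we do not reprove, among
them the estimates in terms of stretch and a running time of $O(n\log\log n)$
for densely embedded graphs on $n$ vertices.

\paragraph{Nonorientable surfaces.}
Orientability is essential in Step~3 of Section~\ref{sec:grid}. Without it the
parallel links may return in reversed order, which closes the cylinder into a
Klein bottle. One-sided cycles would also need separate treatment. We leave this
case, raised in~\cite{CHS20}, open.

\end{document}
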